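\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal H}
\newcommand{\HR}{\mathcal H_{\R}}
\newcommand{\Hfr}{\mathcal H^{\rm fr}_{\R}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Components of strata of real differentials]{Connected components of strata of real Abelian differentials on non-dividing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected components of the strata of real holomorphic differentials on non-dividing real curves, that is, on non-orientable Klein surfaces. The classification covers every genus, every number of ovals and every arrangement of the zeros. In general there are one or two components, separated by the sign of a permutation, in addition to the hyperelliptic ones. For curves without real points the list is exactly that of Kontsevich and Zorich. New components appear when the curve has at least $g-2$ ovals. For instance, if $g\ge5$, the real minimal stratum with $k$ ovals has $3$ components for $k\le g-3$, $5$ for $k=g-2$, and $g+1$ for $k=g-1,g$.
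\end{abstract}
\maketitle

\section{Introduction}

The deformation classes of real algebraic curves were found by Klein and Weichold, and those of complex Abelian differentials with prescribed zeros by Kontsevich and Zorich~\cite{KZ}. This paper deals with the common refinement of the two problems: when can two real differentials be deformed into each other without a collision of zeros? For simple zeros this is essentially the rigid isotopy problem for a real canonical curve together with a transverse hyperplane.

A \emph{real curve} is a compact Riemann surface $X$, here of genus $g\ge2$, with an antiholomorphic involution $\sigma$. The fixed set of $\sigma$ consists of $k$ circles, the \emph{ovals}. The curve is \emph{non-dividing} if the ovals do not disconnect $X$, or equivalently if $X/\sigma$ is non-orientable. Then $0\le k\le g$. A holomorphic one-form $\omega\ne0$ is \emph{real} if $\sigma^*\omega=\bar\omega$.

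\subsection{The complex case}
A stratum $\H(\kappa)$ has at most three components~\cite{KZ}. The strata $\H(2g-2)$ and $\H(g-1,g-1)$ have a hyperelliptic component (in the second case the hyperelliptic involution exchanges the zeros). For $g\ge4$ the rest of any stratum is connected if some zero has odd order. Otherwise it has two components, separated by the parity of the spin structure. Similar classifications exist for quadratic differentials~\cite{La}, meromorphic differentials~\cite{Bo15} and differentials of higher order~\cite{CG,AA}. See~\cite{CY} for a survey.

\subsection{Types of real differentials}
A real differential orients each arc of an oval between two zeros. The orientation reverses exactly at the zeros of odd order, so an oval carries an even number of zeros, counted with multiplicity. The \emph{pattern} of an oval is this circle with its zeros, their orders and the arrows, up to homeomorphism.

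A \emph{type} $\tau$ of genus $g$ consists of $k\le g$ patterns and of the orders of the pairs of conjugate non-real zeros, the total number of zeros being $2g-2$. Let $\HR(\tau)$ be the moduli space of triples $(X,\sigma,\omega)$ of type $\tau$ with $(X,\sigma)$ non-dividing.

A \emph{singularity of weight $m$} is either a pair of conjugate zeros of order $m\ge1$, or an oval carrying $2m+2$ zeros with multiplicity, $m\ge0$. We write $w$ for the sum of the weights. We say that $\tau$ is
\begin{itemize}
\item \emph{reversible} if it has a non-real zero of odd order, or an oval of odd weight whose pattern is preserved by a reflection of the circle;
\item \emph{concentrated} if $w\ge2$ and only one singularity has positive weight.
\end{itemize}

\subsection{Components of $\HR(\tau)$}

\begin{MainThm}\label{thm:A}
For every type $\tau$ the space $\HR(\tau)$ is non-empty. If $\tau$ is not concentrated, then
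\begin{enumerate}
\item $\HR(\tau)$ is connected if $\tau$ is reversible or $w=0$;
\item $\HR(\tau)$ has exactly two components otherwise.
\end{enumerate}
If $\tau$ is concentrated, $g\ge4$ and $k\le g-3$, the same count holds, except that there is one more component, a hyperelliptic one, when the zeros have orders $(2g-2)$ or $(g-1,g-1)$.
\end{MainThm}

To treat all concentrated types, attach to the singularity of weight $w$ a polygon with $2w+2$ corners. An \emph{axis} is a pair of opposite corners, called its \emph{ends}. If the singularity is an oval with consecutive zeros of orders $n_1,\dots,n_r$, \emph{mark} $r$ corners which cut the polygon into paths of $n_1,\dots,n_r$ sides. If $\tau$ has a singularity of weight $0$, mark all the corners. An axis is \emph{rigid} if every marked corner is within distance
\[
0\quad(k\le g-3),\qquad 1\quad(k=g-2),\qquad \infty\quad(k\ge g-1)
\]
of one of its ends. Let $a(\tau)$ be the number of rigid axes up to symmetry. For an oval the symmetries are those of its pattern. For a conjugate pair all axes are symmetric to one another.

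\begin{MainThm}\label{thm:B}
Let $\tau$ be concentrated. Then $\HR(\tau)$ has $a(\tau)+1$ components if $\tau$ is reversible, or if $w=2$ and all axes are rigid. Otherwise it has $a(\tau)+2$ components.
\end{MainThm}

\begin{Corollary}\label{cor:pointless}
In each component of $\H(m_1,m_1,\dots,m_n,m_n)$, the real differentials on curves without real points form a non-empty connected family.
\end{Corollary}

\begin{Corollary}\label{cor:minimal}
Let $g\ge5$. The space of real differentials with a single zero on non-dividing curves with $k\ge1$ ovals has $3$ components if $k\le g-3$, $5$ components if $k=g-2$, and $g+1$ components if $k\in\{g-1,g\}$.
\end{Corollary}

\begin{Remark}
Real strata are often disconnected when the complex one is connected. For example, there are two components if all zeros are real and simple and lie on two or more ovals, six on each.

We do not classify the components for dividing curves. No answer of comparable size holds there, since their number can grow exponentially with $g$ (Remark~\ref{rk:dividing}).
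\end{Remark}

\subsection{Earlier work over the reals}
Real theta characteristics were studied by Gross and Harris~\cite{GH}. The moduli spaces of real spin and higher spin curves were classified by Natanzon~\cite{Na} and Natanzon--Pratoussevitch~\cite{NP}. These results supply invariants, but they do not bound the number of components of a stratum from above.

To our knowledge, components were previously counted only in special families, where explicit equations are available. The closest results are those of Looijenga~\cite{Lo} and Vassiliev~\cite{Va} on real simple singularities. The smoothings of $E_6$, $E_7$, $E_8$ correspond to $\H(4)^{\rm odd}$, $\H(3,1)$, $\H(6)^{\rm even}$ (see~\cite{CY}). For $\H(6)^{\rm even}$ and $k=1,2,3,4$ our classification gives $1,2,2,2$ components, in agreement with the list for $E_8$ in~\cite{Va}.

\subsection{Strategy of the proof}
\begin{enumerate}
\item We label the horizontal separatrices, as in Boissy's framed strata~\cite{Bo13}. On a periodic surface the saddle connections match outgoing and incoming separatrices. The sign of this matching, suitably corrected, is a deformation invariant (Section~\ref{sec:sign}).
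\item We deform surfaces by collapsing cylinders and by turning short saddle connections (Section~\ref{sec:moves}). Such surgeries go back to~\cite{KZ,Bo15}.
\item We show that every component contains a surface made of a planar piece and of horizontal M\"obius bands (Section~\ref{sec:planar}). That one-sided closed leaves are abundant was discovered by Danthony and Nogueira~\cite{DN}.
\item These surfaces are classified by induction on $w$ (Section~\ref{sec:class}). The sign is the only invariant, except for one family, the \emph{chains}.
\item To separate the chains we shrink the ovals to points (Section~\ref{sec:chains}). When this is impossible, a slit torus splits off. The technique of analyzing an obstructed collapse through slit tori is used by Lanneau and Nguyen~\cite{LN} for Prym eigenforms.
\end{enumerate}

\section{Background}\label{sec:back}

\subsection{The flat structure}
Put $Y=X/\sigma$, $\alpha=\operatorname{Re}\omega$ and $\beta=\operatorname{Im}\omega$. The form $\alpha$ descends to $Y$, and $\beta$ is defined on the orientation cover $\hat Y$. Thus $Y$ is a flat surface with horizontal boundary and changes of charts $z\mapsto z+c$ or $z\mapsto\bar z+c$. Its horizontal leaves are oriented by $\alpha$. We recover $(X,\sigma,\omega)$ by doubling.

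Topologically $Y$ is a sphere with $k$ holes and $N=g+1-k\ge1$ crosscaps. If $k_0$ ovals carry no zero, counting zeros gives
\[
w=g-1-(k-k_0)=N+k_0-2 .
\]
Local coordinates on $\HR(\tau)$ are the relative periods of $\alpha$ and $\beta$, subject to their symmetries under $\sigma$. We call $Y$ \emph{rational} if the periods of $\beta$ are rational. Rational surfaces are dense. They are \emph{periodic}: every horizontal leaf is closed or is a saddle connection.

\subsection{Frames}
A \emph{leg} is an arc of an oval between consecutive zeros. A singularity of weight $m$ emits $2m+2$ horizontal separatrices into the interior of $Y$, alternately outgoing and incoming. We regard them as the \emph{sides} of a polygon, whose \emph{corners} are the gaps between them. Each leg lies in a corner, and a corner holds at most one leg. A polygon of weight $0$ is a \emph{bigon}.

The type determines this system of polygons, with its legs and its outgoing sides, up to isomorphism. Fix a model of the system and let $G$ be its automorphism group, reflections included. A \emph{frame} on $Y$ is an isomorphism with the model. Framed surfaces form a finite cover $\Hfr(\tau)$ of $\HR(\tau)$, and the components of $\HR(\tau)$ are the $G$-orbits of those of $\Hfr(\tau)$. Until Section~\ref{sec:proof} all surfaces are framed.

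\subsection{Diagrams}
Let $Y$ be periodic. An \emph{edge} is a horizontal saddle connection which is not a leg. The edges cut $Y$ into \emph{regions} of three kinds: \emph{bands} (M\"obius bands), \emph{collars} (annuli bounded on one side by an oval without zeros) and \emph{cylinders} (the other annuli).

Read each singular boundary circle of a region in the direction of $\alpha$. This gives a cyclic \emph{word} in which edges and corners alternate. A cylinder has two words, and a band or a collar has one. Every corner occurs once and every edge twice. The words, together with the regions they bound, form the \emph{diagram} of $Y$. Capital letters such as $J,U,V,X$ in a word denote subwords beginning and ending with a corner.

Conversely, a diagram is realized as soon as edges and legs can be given positive lengths such that the two words of each cylinder have the same length. Its realizations form a connected set, so we may speak of the component of a diagram.

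We also use \emph{tilted} realizations. Draw each region above its word. Replace the two occurrences of each edge by conjugate vectors with positive real part, so that the imaginary parts add up to zero along each word. If the regions are high enough we obtain a surface. Scaling the imaginary parts to zero joins it to an ordinary realization. Along this path a corner is recognized by the vertical direction that it contains.

A diagram is \emph{free} if it has no cylinder. Its lengths are then arbitrary. Its \emph{graph} has the words as vertices, each edge joining the words where it occurs. This graph is connected, and its faces are the polygons. The complement of the cores of the bands is orientable exactly when the graph is bipartite. By Euler's formula it has genus zero exactly when, in addition, there are $w+2$ words. We then call the diagram \emph{planar}. A planar diagram has $N$ bands and $k_0$ collars.

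A \emph{leaf} at the corner $p$ is a word $(\ell\,p)$ with a single edge. If $p$ is not on a bigon, we \emph{prune} the leaf by deleting this word and replacing the subword $c\,\ell\,c'$ at the other occurrence of $\ell$ by one corner. This lowers the weight of the polygon by one. A bigon appears as two subwords $e\,c\,e'$ and $e\,c'\,e'$. If $e\ne e'$, we \emph{erase} it by replacing both with a single edge. Legs are ignored in these two operations.

Both operations and their inverses preserve planarity, and a leaf can be inserted at any corner. Starting from the diagram $(e\,c),(e\,c')$, we see that \emph{every type admits a planar diagram}.

\section{Non connectedness: the sign}\label{sec:sign}

Order the set $\mathrm{Out}$ of outgoing sides and the set $\mathrm{In}$ of incoming sides of the model. On a periodic surface the edges define a bijection $\pi\colon\mathrm{Out}\to\mathrm{In}$. The \emph{sign} of $Y$ is
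\[
\nu(Y)=\sgn(\pi)\cdot(-1)^{\#\{\text{cylinders}\}} .
\]

\begin{Theorem}\label{thm:sign}
Two diagrams in the same component of $\Hfr(\tau)$ have the same sign.
\end{Theorem}

\begin{proof}
Every diagram has a rational realization. It therefore suffices to show that $\nu$ is constant on the rational surfaces near an arbitrary surface $Y_0$.

Suppose that we mark a regular interior point and treat it as a bigon whose sides are listed last. If the point lies on an edge, $\pi$ is composed with a transposition and the regions do not change. Otherwise $\pi$ gains a fixed point and there is one more cylinder. In both cases $\nu$ becomes $-\nu$. Hence we are free to mark a fixed number of points.

Triangulate $Y_0$ by geodesic segments, with the zeros among the vertices. After subdividing and moving the new vertices, no interior segment is horizontal. Mark the regular interior vertices. The triangulation persists on a nearby rational surface $Y$. We may put its vertices at rational heights and stretch vertically, so that all segments have heights in $4\Z$.

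Let $E$ be the set of points of integer height in the interiors of the non-horizontal segments. Following the horizontal flow across one triangle gives a bijection
\[
\Psi\colon\mathrm{Out}\sqcup E\longrightarrow\mathrm{In}\sqcup E .
\]
Order $E$ by ordering and orienting the segments. Each segment contributes a block whose length is $3$ modulo $4$, and each separatrix a block of length $1$. If source and target are listed triangle by triangle and by height, then $\Psi$ preserves the order. These new listings are obtained by permuting the blocks and reversing some of them, in a way that does not depend on $Y$. Exchanging two adjacent odd blocks is an odd permutation, and so is reversing a block of length $3$ modulo $4$. Thus $\sgn\Psi$ does not depend on $Y$. Neither does the parity of $|E|$.

Removing the points of $E$ one at a time from the orbits of $\Psi$ gives
\[
\sgn\Psi=\sgn(\pi)\,(-1)^{|E|-r},
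\]
where $r$ is the number of closed leaves of integer height inside the regions. An annulus of height $4j$ contains $4j-1$ such leaves, and a band of width $4j$ contains $2j$. Hence $r\equiv k_0+\#\{\text{cylinders}\}$ modulo $2$, and $\nu(Y)$ does not depend on $Y$.
\end{proof}

For free diagrams, pruning at a given corner or erasing a given bigon multiplies the sign by a constant. Next we compare the sign with the classical invariant.

\begin{Proposition}\label{prop:parity}
If all zeros have even order, two planar diagrams of type $\tau$ have the same sign if and only if they have the same spin parity.
\end{Proposition}

\begin{proof}
The parity is the Arf invariant of the quadratic form $Q$ on $H_1(X,\Z/2)$ whose value on a simple closed curve is its winding number plus one~\cite{Jo,KZ}.

Cutting $Y$ along the cores gives a planar translation surface $Y^\circ$, and $X$ consists of two copies of it. The $g+1$ boundary curves of $Y^\circ$ span a Lagrangian subspace. Since the zeros are even, each of these curves lies entirely above or entirely below $Y^\circ$. The form $Q$ equals $1$ on the cores, on the ovals without zeros and on the ovals of odd weight. It vanishes on the other ovals. The curves with $Q=1$ are even in number, because the sum of all boundary curves is zero.

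Join these curves in pairs by disjoint arcs of $Y^\circ$ which are vertical at their ends. Each arc and its mirror image close up to a simple curve $d_j$ of $X$, after a shift along the cores which adds no turning. If the arc turns by an angle $\theta$, then $d_j$ has winding number $\theta/\pi$. So $Q(d_j)=1$ exactly when the arc joins an upper curve to a lower one. With $d=\sum d_j$, the form $Q+\langle d,\cdot\rangle$ vanishes on the Lagrangian. Therefore $\operatorname{Arf}(Q)=Q(d)$, which is the parity of the number $u$ of upper curves with $Q=1$.

Let $\kappa\colon\mathrm{In}\to\mathrm{Out}$ be the passage across the corners that open upwards. The cycles of $\kappa\pi$ correspond to the upper cores and the upper ovals without zeros. On a polygon of weight $m$ the map $\kappa$ is one of two shifts, whose signs differ by $(-1)^m$. If $m$ is odd the polygon is an oval, and the shift records whether this oval is upper or lower. Hence $\sgn\pi=(-1)^u$ up to a constant.
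\end{proof}

\section{Collapsing regions and turning saddle connections}\label{sec:moves}

\subsection{Three moves}

\begin{Lemma}[Closing a band]\label{lm:band}
Let $(e\,X)$ be the word of a band, and suppose that $e$ also occurs in another word $(e\,V)$. Assume that lengths can be chosen with $|e|>|X|$. Then deleting the band and replacing $(e\,V)$ by $(e\,X\,e\,V)$ does not change the component.
\end{Lemma}

\begin{proof}
The arc of the boundary opposite to $X$ lies in the interior of $e$. Cut the band along the saddle connection $a$ which crosses it from the start of $e$ to the start of $X$. We get a trapezoid with base $e$ and remaining boundary $a\,X\,a$. Glue it along $e$ to the neighboring region. This is a tilted realization of the new diagram, with $a$ renamed $e$.
\end{proof}

The inverse move, \emph{opening} the band $(e\,X)$, is possible whenever an edge $e$ occurs twice in one word. We may close $(e\,X)$ and then open $(e\,V)$. This exchanges the words of the two regions. Consequently, \emph{in a free diagram the component does not depend on which words are bands}, but only on their number.

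\begin{Lemma}[Collapsing a cylinder]\label{lm:cyl}
Let $(e\,U)$ and $(e'\,V)$ be the words of a cylinder, the other occurrences of $e$ and $e'$ being on other regions. Assume that lengths can be chosen with $|e|>|V|$. Delete the cylinder and substitute $a\,V\,b$ for $e$ and $b\,U\,a$ for $e'$, where $a,b$ are new edges. This does not change the component.
\end{Lemma}

\begin{proof}
Twist the cylinder until $V$ faces the interior of $e$. Cut along the saddle connections $a$, from the start of $e$ to the start of $V$, and $b$, from the end of $V$ to the end of $e$. Glue the two trapezoids to the regions across $e$ and $e'$.
\end{proof}

\begin{Lemma}[Turning an edge]\label{lm:turn}
In a free diagram, let $s\,J\,f$ and $f\,J'\,s'$ be subwords containing the two occurrences of an edge $f$. Assume that $s,s'\neq f$, that none of $s,s',f$ occurs in $J$ or $J'$, and that $f$ lies on a cycle of the graph using no edge of $J$ or $J'$. Delete $J\,f$ and $f\,J'$. Insert $J'\,f$ after the other occurrence of $s$, and $f\,J$ before the other occurrence of $s'$. This does not change the component.
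\end{Lemma}

\begin{proof}
If $s=s'$, divide this edge at its midpoint. So we assume $s\ne s'$. Tilt the edges of the cycle by $\pm1$, with $f$ rising in $s\,J\,f$, and make $s$ and $s'$ very long.

Cut off the quadrilateral between $s\,J\,f$ and its chord $t$, and the quadrilateral between $f\,J'\,s'$ and its chord $t'$. Glued along $f$, they form a hexagon with lower boundary $s\,J\,t'$ and upper boundary $t\,J'\,s'$. The segments $J$ and $J'$, which may be points, are horizontal at heights $0$ and $1$.

Slide $J'$ until it lies entirely to the left of $J$. Only the real parts of $t$ and $s'$ change. This is a deformation of the surface, since the lengths of the words are unconstrained. Now cut the hexagon along the segment $f$ from the end of $J'$ to the start of $J$. Glue the two pieces to the regions across $s$ and $s'$. The other occurrences of $s$ and $s'$ are replaced by $t\,J'\,f$ and $f\,J\,t'$. After renaming $t,t'$ as $s,s'$, we have a tilted realization of the new diagram.
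\end{proof}

Two free diagrams are \emph{equivalent} if they are related by closing or opening bands and by turning edges. This notion ignores the legs. It preserves the sign by Theorem~\ref{thm:sign}, since any system of polygons comes from a type once a leg is put on each bigon. Equivalence is also compatible with pruning:
\begin{quote}
(P)\quad If two diagrams have a leaf of the same kind at the same corner, and the pruned diagrams are equivalent, then so are the original ones.
\end{quote}
Indeed, one substitutes the subword $c\,\ell\,c'$ for the merged corner in every move.

\subsection{Gathering the cycles}

\begin{Lemma}\label{lm:gather}
Let $B$ be a word of a free bipartite diagram. By turning edges we can arrange that every edge lying on a cycle joins $B$ to one and the same word $W$.
\end{Lemma}

\begin{proof}
Color the words black and white, and let $f$ lie on a cycle. Turn $f$ repeatedly, with $J,J'$ single corners and with $s\,J\,f$ always in the black word. The graph minus $f$ does not change. At each step both ends of $f$ advance by one corner along its faces, in a fixed direction. So an end of $f$ can be brought to any word which has a corner on a polygon adjacent to $f$.

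Choose a diagram, obtained by turning edges, in which $B$ has maximal degree. If $f$ is on a cycle and is adjacent to a polygon meeting $B$, then $f$ is incident to $B$. An edge between two distinct polygons is on a cycle, since the boundary walk of either polygon uses it once. By connectedness all polygons meet $B$. Hence all edges on cycles are incident to $B$.

Prune leaves other than $B$ as long as possible. Now $B$ is the only word of its color. Apply the same argument to any remaining word $W\ne B$, and lift the moves as in (P).
\end{proof}

\section{Reduction to planar diagrams}\label{sec:planar}

\begin{Theorem}\label{thm:planar}
Every component $\mathcal C$ of $\Hfr(\tau)$ contains a planar diagram.
\end{Theorem}

Let $c\le N$ be the largest number of one-sided closed leaves on a surface of $\mathcal C$. Such leaves persist under small deformations, since they lift to $\sigma$-invariant curves, on which $\beta$ always has period zero. So $\mathcal C$ contains periodic surfaces with $c$ bands.

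\begin{Claim}\label{cl:orient}
On a periodic surface of $\mathcal C$ with $c$ bands, the complement of the cores is orientable. In particular $c\ge1$.
\end{Claim}

\begin{proof}
Otherwise take a one-sided closed curve in this complement, transverse to the edges. Between two crossings it stays in an annulus. Replace this part by an arc with the same ends which winds around the annulus with $\alpha>0$. The curve remains one-sided. Resolve its double points according to the orientation. One of the resulting simple curves $\gamma$ is one-sided. We take it piecewise linear, with $\alpha>0$ along it.

Cut along $\gamma$ and insert a vertical segment of length $t$ at each of its points. As $t$ grows we get a path in $\mathcal C$. The inserted piece is the quotient of a strip $|y-\varphi(x)|\le t/2$ by a map $(x,y)\mapsto(x+L,-y)$. For $t>2\max|\varphi|$ the line $y=0$ gives one more one-sided closed leaf, a contradiction.
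\end{proof}

\begin{Claim}\label{cl:free}
The component $\mathcal C$ contains a free diagram with $c$ bands.
\end{Claim}

\begin{proof}
Take a diagram with $c$ bands and as few cylinders as possible. Orient the complement of the cores, and direct each edge from the region below it to the region above it. An \emph{entry} of a cylinder is an edge coming from another region, and an \emph{exit} is an edge going to another region.

We first show that no cylinder $C$ has both. Starting from an exit, a directed path can reach $C$ again, or a collar or band, or a cylinder with a leg on its top. If not, the regions reached would be cylinders whose tops are entirely glued to their bottoms, while these bottoms also contain the exit. This contradicts the equality of lengths. The same holds backwards from an entry.

So if $C$ has an entry and an exit, some directed path passes once through $C$, by an entry and an exit, and either is closed or has both ends at collars, bands or legs. Add a large constant to the lengths of its edges and end legs, with multiplicity. All cylinders remain balanced. Lemma~\ref{lm:cyl} now removes $C$, a contradiction.

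Suppose that a cylinder remains. Take a shortest sequence of adjacent regions from a band to a cylinder $C$. The regions in between are collars, and the edges joining them to each other and to the band have arbitrary lengths. Exchanging words along the sequence, we may assume that a band $(e\,X)$ is adjacent to $C$ along $e$. Say that $e$ is an exit, and let $(e\,V)$ be the top of $C$.

As $C$ has no entry, its bottom contains a leg. It also contains an edge $\lambda$, whose other occurrence is in $V$. Lengthen $e$ and this leg, close the band and open it the other way. Now the top of $C$ is $(e\,X)$ and the band is $(e\,V)$. Consider a loop which crosses $C$, enters the band through $e$ and returns through $\lambda$ without meeting the core. It reverses the vertical direction, so it is one-sided. This contradicts Claim~\ref{cl:orient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
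The diagram of Claim~\ref{cl:free} is bipartite. Apply Lemma~\ref{lm:gather} with $B$ a band. Suppose that three edges occur in the cyclic order $(e,f,h)$ in $B$ and $(e,h,f)$ in $W$. Closing $B$ along $e$ gives a word in which they occur as $(e,f,h,e,h,f)$. Opening along $h$ leaves both occurrences of $f$ in one word. Opening along $f$ then yields $c+1$ bands, which is impossible.

Hence the edges between $B$ and $W$ have the same cyclic order in both words. Pruning all other words leaves two words, and every polygon has become a bigon. Thus we pruned $w$ times, and the diagram had $w+2$ words.
\end{proof}

\section{Classification of planar diagrams}\label{sec:class}

With a single polygon, a planar diagram is a tree. It is determined by $\pi$, which can be any non-crossing matching of the sides. If the corners are colored alternately, its sign is $(-1)^{\#\{\text{black words}\}}$ up to a constant.

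In the concentrated case, a planar diagram is a \emph{chain} if, after erasing the bigons, the tree is a path. The two leaves of this path are at the ends of an axis $A$. The axis determines the path, which we denote by $D_A$.

\begin{Theorem}\label{thm:class}
Consider the planar diagrams on a fixed system of polygons, with a fixed number $N\ge1$ of bands.
\begin{enumerate}
\item If $w=0$ they are all equivalent.
\item If $w\ge1$ and the system is not concentrated, there are two classes, one for each sign.
\item In the concentrated case, two non-chains of the same sign are equivalent. For $w\ge3$ non-chains of both signs exist. For $w=2$ the non-chains have one sign and the chains have the other.
\end{enumerate}
\end{Theorem}

\subsection{Bigons}

\begin{Lemma}\label{lm:bigon}
Erase all bigons from two planar diagrams (all but one if $w=0$). If the results are equivalent, then so are the diagrams.
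\end{Lemma}

\begin{proof}
Let a bigon appear in the subwords $s\,J\,e\,c\,e'$ and $e\,c'\,e'$, with $J$ a corner and $s\ne e$. The edges $e,e'$ are parallel, so $e$ lies on a cycle. Turning $e$ gives $s\,c\,e\,J\,e'$, and $s\,c'\,e$ at the other occurrence of $s$. So the bigon has moved to the preceding edge, and the erased diagram is unchanged. By connectedness each bigon can be moved to any position.

A move of the erased diagram can therefore be lifted, after taking the bigons off the edge which is turned, closed or opened. It remains to exchange the two corners of a bigon in a planar diagram. Let the words be $(e\,c\,e'\,X)$ and $(e\,c'\,e'\,V)$, and make the first a band. Closing along $e$ and opening along $e'$ gives $(e\,c'\,e'\,X)$ and $(e\,c\,e'\,V)$.
\end{proof}

We now prove Theorem~\ref{thm:class} by induction on $w$, with the bigons erased. For $w=0$ one diagram remains. For $w=1$ there remain the two matchings of a square, and they have opposite signs. Inserting leaves, we see that both signs occur whenever $w\ge1$.

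Before pruning a leaf we make it a collar if $k_0>0$. Otherwise all words are bands. In either case at least one band remains, so the induction hypothesis and (P) apply.

\subsection{Several polygons}
By Lemma~\ref{lm:gather} we may assume that the diagram can be pruned down to two words, hence to weight $0$. Then every polygon has a leaf.

\smallskip
\noindent\emph{Case $w=2$.} There are two squares. By induction, the class is determined by the sign and the position of a leaf on either square. If the leaves are at corners $p,q\in\Z/4$, the sign is $(-1)^{p+q}$ up to a constant. So the class depends only on the sign and on the parity of $p$.

Consider a path $u,W,B,v$ of four words, with a second edge $f$ from $W$ to $B$ which separates the leaves $u$ and $v$. This diagram can be framed with either sign, by reflecting one square. The ends of $f$ are opposite corners of the hexagonal face of the path. Turning $f$ three times exchanges them. The square which contained $u$ now contains $v$. Corners keep their colors under turning, and $u,v$ have different colors. Hence the parity of $p$ has changed.

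\smallskip
\noindent\emph{Case $w\ge3$.} Call a corner \emph{admissible} if pruning there leaves at least two polygons of positive weight. Every class has a diagram with a leaf at an admissible corner $p$. By induction the class is determined by $p$ and the sign.

Let $p,q$ be distinct admissible corners which are not adjacent and not on the same square. Pruning at both leaves weight $w-2\ge1$. So there are diagrams of both signs with leaves at $p$ and $q$, and these two corners determine the same two classes. Such pairs connect all admissible corners: either these corners lie on several polygons, or they are all the corners of one polygon with at least six sides. This proves (2).

\subsection{One polygon}
\emph{Case $w=2$.} There are three paths, with two black words, and two stars, with one or three. Number the corners $0,\dots,5$. One star is $(a\,1\,b\,3\,c\,5)$, $(a\,0)$, $(b\,2)$, $(c\,4)$. Close the band $(a\,0)$ and turn $a$ twice:
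\begin{equation}\label{eq:star}
\begin{aligned}
(a\,0\,a\,1\,b\,3\,c\,5),\ (b\,2),\ (c\,4)
&\ \longrightarrow\ (c\,0\,b\,3),\ (a\,5\,b\,2),\ (c\,1\,a\,4)\\
&\ \longrightarrow\ (a\,2\,c\,0\,b\,4\,a\,3),\ (b\,5),\ (c\,1).
\end{aligned}
\end{equation}
The first turn uses the subwords $c\,5\,a$ and $a\,1\,b$. The second uses $b\,2\,a$ and $a\,4\,c$. Opening along $a$ gives the other star.

\smallskip
For $w\ge3$, let $K(p)$ be the set of trees which have a leaf at $p$ and do not become a path when it is pruned. Every tree other than a path lies in some $K(p)$. By induction, elements of $K(p)$ of equal sign are equivalent.

\smallskip
\noindent\emph{Case $w=3$.} All elements of $K(p)$ have the same sign, and one of them is a star. The two stars have one and four black words, hence opposite signs.

\smallskip
\noindent\emph{Case $w\ge4$.} For $j=1,2$, take an edge and attach $w-j$ leaves to its black end and $j$ leaves to its white end. These two trees have opposite signs. Neither becomes a path when a leaf is pruned. Each has white leaves at two corners $p,p+2$, and also a black leaf. Rotating their frames by even steps, we see that for either sign all the sets $K(p)$ determine the same class. This completes the proof of Theorem~\ref{thm:class}.\qed

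\section{Chains}\label{sec:chains}

In this section $\tau$ is concentrated, and $z$ is the singularity of weight $w$. A corner of $z$ is marked if it holds a leg or if there is a bigon. By Lemma~\ref{lm:bigon}, all chains with axis $A$ lie in one component $\mathcal C_A$.

\begin{Theorem}\label{thm:chains}
\begin{enumerate}
\item If $A$ is rigid, the only planar diagrams in $\mathcal C_A$ are the chains with axis $A$.
\item If $A$ is not rigid and $w\ge3$, then $\mathcal C_A$ contains a planar diagram which is not a chain.
\item If $w=2$, the components $\mathcal C_A$ with $A$ not rigid all coincide.
\end{enumerate}
\end{Theorem}

\subsection{Hyperelliptic chains}
We call $Y$ \emph{hyperelliptic} if $(X,\omega)$ lies in a hyperelliptic component. The hyperelliptic involution $\iota$ then induces an isometry $\rho$ of $Y$ with $\rho^*\alpha=-\alpha$. If $z$ is a conjugate pair, $\rho$ acts on its polygon as the reflection in an axis. This \emph{axis of $Y$} is constant under deformation.

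\begin{Lemma}\label{lm:hyp}
A planar diagram with a single polygon is hyperelliptic if and only if it is a chain $D_A$ whose legs are all at the ends of $A$. If it has no legs, its axis is then $A$.
\end{Lemma}

\begin{proof}
Suppose that the diagram is hyperelliptic, and choose rationally independent lengths. Then $\rho$ preserves each word, edge and leg. It acts on each word as a reflection, so a word has at most two letters of positive length. This is the stated condition.

Conversely, under this condition the reflections of the regions fit together to an involution $\rho$. The quotient $Y/\rho$ is a row of discs glued along segments, hence a disc. So the holomorphic lift of $\rho$ has a sphere as quotient. If there are two zeros, it exchanges them.
\end{proof}

\subsection{Axes which are not rigid}

\begin{Lemma}\label{lm:resolve}
Suppose that a diagram has a cylinder with words $(\lambda\,P)$ and $(e\,X)$, and a collar or band with word $(\lambda\,U\,e\,V)$. Its component contains the diagram in which these three words are replaced by
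\[
(a\,V),\quad(a\,X\,b\,P),\quad(b\,U),
\]
with one cylinder fewer and two more bands.
\end{Lemma}

\begin{proof}
Lengthen $\lambda$ and $e$ by the same large amount and apply Lemma~\ref{lm:cyl}. The third word becomes $(a\,X\,b\,U\,b\,P\,a\,V)$. Open along $a$ and along $b$.
\end{proof}

Let $N\ge3$, and let $T$ be a tree with a leaf $(\lambda\,p)$ at a marked corner. Join this word by a cylinder to the other word containing $\lambda$, which we call the \emph{center}. Among the remaining $w$ words choose $N-2$ bands. The resulting diagram $T^\sharp$ has type $\tau$. It is realizable if $p$ holds a leg, since this leg can be made long.

If there are bigons, we put them all on $\lambda$, with a leg on the side of $p$. The additional letters are absorbed in the subwords that follow $\lambda$ and affect no computation, so we omit them.

Write the center as $(\lambda\,U\,e\,V)$, and suppose that the neighboring word $(e\,X)$ is a band. Close this band and open it the other way, then apply Lemma~\ref{lm:resolve}. We obtain a planar diagram $T_e$ in the component of $T^\sharp$.

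\begin{proof}[Proof of Theorem~\ref{thm:chains} (2) and (3)]
Let $p$ be a marked corner which violates the rigidity of $A$. Then $N\ge3$, and $p$ is not an end of $A$. So $D_A$ contains words $(a\,V)$, $(a\,X\,b\,p)$, $(b\,U)$, with $X$ a single corner. Replace them by $(\lambda\,p)$, $(e\,X)$, $(\lambda\,U\,e\,V)$, and make $(e\,X)$ a band. We get a tree $T$ with $T_e=D_A$.

Suppose first that $p$ is adjacent to neither end of $A$. Then $w\ge3$, and $U$ and $V$ contain one edge each. Apply the moves~\eqref{eq:star} to $T^\sharp$, with $e$ in the role of $a$. The edge $\lambda$ is carried inside the subword $3$, and the rest of the two branches inside $2$ and $4$. These moves do not involve the word $(\lambda\,p)$, and they keep $\lambda$ horizontal and in the center. Hence the leg can be adjusted throughout to balance the cylinder.

Finally open the band $(a\,2\,c\,0\,b\,4)$. We obtain a diagram $T'^\sharp$ with center $(a\,3)$. In $T'_a$ one word contains $2\,c\,0\,b\,4$ and two more edges. So $T'_a$ is not a chain.

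Suppose now that $p$ is adjacent to an end of $A$. Then $N\ge4$. The center has exactly one edge $e'$ besides $\lambda$ and $e$, and we make the word $(e'\,X')$ a band too. Thus $T_{e'}$ lies in $\mathcal C_A$. If $w\ge3$, then $X'$ contains an edge, and $T_{e'}$ is not a chain. This proves (2).

If $w=2$, then $T_e$ and $T_{e'}$ are the two chains whose axes avoid $p$. If all marked corners lie on one axis, this identifies the two axes which are not rigid. Otherwise it identifies all three. This proves (3).
\end{proof}

\subsection{Shrinking the ovals}
Let $Y^*$ be the complement of the singularities in $Y$. A \emph{shrinking} of $Y$ is a closed one-form $\alpha'$ on $Y^*$ with two properties. It is positive along the horizontal leaves, and near each singularity it is the differential of a function tending to $0$.

The pair $(\alpha',\beta)$ defines a framed flat surface with the same horizontal foliation, in which every singularity is a point. The bigons become regular points, and $z$ becomes a conjugate pair of order $w$. For a free diagram, deleting the legs gives a shrinking.

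The shrinkings of $Y$ form a convex set, so the shrunk surface lies in a well-defined component. The horizontal foliations of the surfaces near $Y$ are given by forms $\beta+\eta$, where $\eta$ is small, closed, and zero near the singularities. The same $\alpha'$ is a shrinking for them. Therefore \emph{the surfaces which have a shrinking form an open set, on which the component of the shrunk surface is locally constant}.

In the next lemma we collapse each singularity to a point topologically and forget those of weight $0$.

\begin{Lemma}\label{lm:torus}
Suppose that $N\le3$ and that $Y$ has no shrinking. Then $N=3$, and $Y$ contains a unique open one-holed torus $\Theta$ bounded by horizontal saddle connections and lying below all of them. One angle of $\Theta$ equals $3\pi$ and the others equal $\pi$. The middle corner $p$ of the angle $3\pi$ is marked. Conversely, a surface containing such a torus has no shrinking.
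\end{Lemma}

\begin{proof}
A \emph{transversal} is a path in $\hat Y$, avoiding the singularities, along which $\beta>0$. Suppose that every point lies on a closed transversal, or on one joining two ovals without zeros. Then a shrinking exists, by Calabi's argument~\cite{Ca}. Indeed, take a function which tends to $0$ at the singularities and increases along the leaves near them. Add to its differential large multiples of closed forms dual to finitely many such transversals, pushed down to $Y$.

Cut $\hat Y$, which has genus $N-1$, along its horizontal saddle connections. The pieces are annuli and minimal domains. They are the vertices of a graph whose edges are directed upwards, and directed paths are realized by transversals. The deck involution reverses the directions. If the graph is strongly connected, or if all its strongly connected components without entry are collars, the above criterion applies. Hence there is a strongly connected component $S$ without entry which is neither a collar nor the whole graph. Its conjugate $\bar S$ has no exit, so $\bar S\ne S$.

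The subsurface $S$ contains closed transversals $\gamma_1,\gamma_2$ with non-zero intersection number. In a minimal domain, take a closed transversal and close up a first return to it. Otherwise $S$ contains a directed cycle of annuli, and we take a transversal along this cycle and its twist about one of the annuli. Since $S$ and $\bar S$ are disjoint, $N=3$ and both have genus one. They exhaust the genus of $\hat Y$, so their common image $\Theta\subset Y$ is unique.

Every boundary circle of $\Theta$ passes through $z$. If there were two, a curve parallel to one of them would be two-sided and non-separating in the complement of a one-holed torus. This would force $N\ge4$. So there is only one.

All boundary edges are exits, so the angles are odd multiples of $\pi$. By the Euler--Poincar\'e formula their excesses over $\pi$ add up to $2\pi$. Finally, Stokes' theorem for $\alpha$ shows that some leg bounds $\Theta$ from below. This leg is at $p$ or on a bigon, so $p$ is marked. Stokes' theorem for $\alpha'$ gives the converse.
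\end{proof}

In this situation, replace $\Theta$ by a collar, the \emph{new collar}. The polygon of $z$ is thereby pruned at $p$, and we call $q$ the merged corner. The resulting foliated surface has one crosscap. It therefore has no minimal domain and no cylinder, since either would contain a non-separating two-sided curve. So it has a free diagram, with $w$ edges and $k_0+1=w$ collars. Let $Y''$ be a realization of it without legs.

Either this diagram is a tree with one band, or it has no band and exactly one cycle. Let $\delta(Y)$ be the integral of $\beta$ between the two lifts of $z$, along a path avoiding $S\cup\bar S$. On the orientation cover of $Y''$, which has genus zero, $\beta$ has a primitive that is odd under the deck involution. In the first case it vanishes on the core of the band, so $\delta\ne0$. In the second case some edge is one-sided, so $\delta=0$.

\subsection{Rigid axes}

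\begin{proof}[Proof of Theorem~\ref{thm:chains} (1)]
Let $N\ge4$. Rigidity then means that there is no bigon and that all legs are at the ends of $A$. By Lemma~\ref{lm:hyp}, every planar diagram of $\mathcal C_A$ is a hyperelliptic chain. Its axis is determined by the legs, or by the axis of $Y$ if there are none.

Let $N\le3$. We say that $Y$ \emph{belongs to $A$} in either of the following cases.
\begin{enumerate}
\item[(i)] $Y$ has a shrinking, and the shrunk surface is hyperelliptic with axis $A$.
\item[(ii)] $Y$ has no shrinking, and there are consecutive corners $p,v,x$ with $v$ an end of $A$. Moreover $Y''$ is hyperelliptic, $x$ is an end of its axis, and the vertical ray from $x$ ends on the oval of the new collar.
\end{enumerate}
The ray in (ii) is part of the fixed set of $\rho$. Hence (ii) is unaffected by deformations of $Y''$. By Lemma~\ref{lm:hyp}, a planar diagram belongs to $A$ exactly when it is a chain with axis $A$. It remains to prove that belonging to $A$ is a locally constant property.

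We know this at surfaces which have a shrinking, and this settles $N\le2$. Let $N=3$, and let $Y_0$ have no shrinking. If $\delta(Y_0)\ne0$, the edges of $Y_0''$ are separating loops in $Y_0$. They stay horizontal under small deformations, so $\Theta$ and the diagram of $Y_0''$ persist.

Assume now that $\delta(Y_0)=0$. The transversals $\gamma_1,\gamma_2$ persist near $Y_0$. On a nearby surface without shrinking, a closed transversal lies in $S$, or in $\bar S$, or in the complement of both, which carries no genus. So $\gamma_1,\gamma_2$ lie in $S$ or in $\bar S$. Consequently $\delta$ is the period of $\beta$ along one fixed relative class, the one orthogonal to $\gamma_1,\gamma_2$ and their conjugates.

On the hyperplane where this period vanishes, $\Theta$ and the diagram of $Y_0''$ persist. On each of the two adjacent half-balls our property is locally constant by the previous cases, hence constant. It suffices to test one point in each half-ball.

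Move inside the hyperplane until $\Theta$ is periodic. It is then a cylinder with bottom word $(\lambda\,p)$. Tilt the cycle of $Y_0''$ by a very small amount of either sign. The tilted $Y_0''$ has as horizontal diagram a tree $D''$ with one band. The tilted $Y_0$ is a surface $Y$ whose diagram is obtained from $D''$ by inserting $\lambda$ at $q$ and turning the new collar into a cylinder with second word $(\lambda\,p)$.

If $q$ is on the new collar of $D''$, then $Y$ has no shrinking and $Y''$ has diagram $D''$. So $Y$ belongs to $A$ if and only if $Y_0$ does.

Otherwise $q$ is on the band, because a small tilt can only remove corners from a collar. Then $Y$ has a shrinking: give $\lambda$ the length of the other word of the cylinder. We check both implications.

Suppose that $Y_0$ belongs to $A$. Then $D''$ is a path starting with a word $(e\,x)$. The corner $q$ is in the second word, which is therefore the band. So $(e\,x)$ is a collar, and by (ii) it is the new one. In $Y$ the band has a word $(\lambda\,U\,e\,V)$ in which $U$ or $V$ is the single corner $v$. Lemma~\ref{lm:resolve} joins the shrunk surface to a chain with a leaf at $v$. Hence $Y$ belongs to $A$.

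Conversely, suppose that $Y$ belongs to $A$. In the shrunk surface, give the edges of $D''$ rationally independent lengths. Some two-sided closed curve crosses the core of the cylinder exactly once, so the two lifts of this core are not homologous up to sign. Since $\iota=-1$ on homology, $\iota$ preserves each lift of the cylinder. Thus $\rho$ exchanges its two words.

It follows that the word of the new collar is a leaf $(e\,x)$, and that $\rho$ exchanges $e$ and $\lambda$ and preserves every other edge. The unique band is preserved, so its word has the form $(\lambda\,U\,e\,V)$. As $\rho$ acts on words by reflections, $U$ and $V$ contain at most one edge each, and the other words contain at most two.

Lemma~\ref{lm:resolve} now gives a chain, necessarily $D_A$, in which $p$ is not an end. But $p$ is marked and $A$ is rigid. So $p$ is adjacent to an end $v$, which means that $U$ or $V$ is the single corner $v$. Therefore $D''$ is a path starting with the new collar $(e\,x)$, and $Y_0$ satisfies (ii).
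\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Every type has a planar diagram, so $\HR(\tau)$ is non-empty.

An element of $G$ multiplies $\nu$ by its signature as a permutation of all the sides. A rotation of a polygon has the same cycle type on $\mathrm{Out}$ and on $\mathrm{In}$, so it is even. So is an exchange of two polygons. A reflection in $G$ of a polygon of weight $m$ fixes two sides, because it preserves $\mathrm{Out}$. Its signature is $(-1)^m$. Hence some element of $G$ changes the sign if and only if $\tau$ is reversible.

Suppose that $\tau$ is not concentrated. By Theorems~\ref{thm:sign}, \ref{thm:planar} and~\ref{thm:class}, the space $\Hfr(\tau)$ is connected if $w=0$. Otherwise it has two components, of opposite signs. Passing to $G$-orbits gives (1) and (2) of Theorem~\ref{thm:A}.

Suppose that $\tau$ is concentrated. By the same theorems and Theorem~\ref{thm:chains}, the components of $\Hfr(\tau)$ are the following.
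\begin{itemize}
\item There is one component $\mathcal C_A$ for each rigid axis. These form $a(\tau)$ orbits under $G$.
\item If $w\ge3$ there are two more, of opposite signs.
\item If $w=2$ there is the component of the stars. If some axis is not rigid there is one more, of the opposite sign.
\end{itemize}
A concentrated type with $w=2$ is never reversible. Theorem~\ref{thm:B} follows.

Finally let $g\ge4$ and $k\le g-3$. If $w=2$ there are real zeros, hence marked corners, and so not all axes are rigid. A rigid axis exists exactly when there is no bigon and the polygon has no leg, one leg, or two opposite legs. These are the concentrated types with orders $(2g-2)$ or $(g-1,g-1)$. For them $a(\tau)=1$, and by Lemma~\ref{lm:hyp} the corresponding component is the only hyperelliptic one. This completes the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:pointless} and~\ref{cor:minimal}]
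If $k=0$, the type is reversible exactly when some $m_i$ is odd. For $g\ge4$, Theorem~\ref{thm:A} and Proposition~\ref{prop:parity} match the real components with the complex ones. For $g\le3$, the real strata with orders $(1,1)$ and $(1,1,1,1)$ are connected. The one with orders $(2,2)$ has two components, of different parities, by Theorem~\ref{thm:B} and its proof. This again agrees with~\cite{KZ}.

For a single zero we have $w=g-2$, one marked corner and no symmetry. The number of rigid axes is $1$, $3$ or $g-1$ in the three ranges of $k$. Theorem~\ref{thm:B} adds two components.
\end{proof}

\begin{Remark}\label{rk:dividing}
Consider dividing curves with $g+1$ ovals and one conjugate pair of zeros. Then $Y$ is planar and $\beta$ is exact, so every surface is periodic. Its diagram is a tree with $g$ edges, all of whose words are collars, and every such tree occurs. The edges are separating loops, so the tree is constant under deformation. This real stratum therefore has at least $\frac1{2g(g+1)}\binom{2g}{g}$ components.
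\end{Remark}

\begin{thebibliography}{Bo15}

\bibitem[AA]{AA} P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.

\bibitem[Bo13]{Bo13} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[Bo15]{Bo15} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015).

\bibitem[Ca]{Ca} E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969.

\bibitem[CG]{CG} D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. \textbf{27} (2022).

\bibitem[CY]{CY} D.~Chen and F.~Yu, \emph{An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

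\bibitem[DN]{DN} C.~Danthony and A.~Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990).

\bibitem[GH]{GH} B.~Gross and J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 157--182.

\bibitem[Jo]{Jo} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980).

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[La]{La} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem[LN]{LN} E.~Lanneau and D.-M.~Nguyen, \emph{Connected components of Prym eigenform loci in genus three}, Math. Ann. \textbf{371} (2018).

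\bibitem[Lo]{Lo} E.~Looijenga, \emph{The discriminant of a real simple singularity}, Compositio Math. \textbf{37} (1978), 51--62.

\bibitem[Na]{Na} S.~M.~Natanzon, \emph{Moduli of real algebraic surfaces, and their superanalogues. Differentials, spinors, and Jacobians of real curves}, Russian Math. Surveys \textbf{54} (1999).

\bibitem[NP]{NP} S.~Natanzon and A.~Pratoussevitch, \emph{Moduli spaces of higher spin Klein surfaces}, Mosc. Math. J. \textbf{17} (2017), 327--349.

\bibitem[Va]{Va} V.~A.~Vassiliev, \emph{Complements of discriminants of simple real function singularities}, arXiv:2109.12287.

\end{thebibliography}
\end{document}
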